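\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Map}{Map}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
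\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\frC}{\mathfrak{C}}
\newcommand{\frM}{\mathfrak{M}}
\newcommand{\frN}{\mathfrak{N}}
\newcommand{\frP}{\mathfrak{P}}
\newcommand{\frR}{\mathfrak{R}}
\newcommand{\frU}{\mathfrak{U}}
\newcommand{\frX}{\mathfrak{X}}
\newcommand{\frY}{\mathfrak{Y}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\GIT}{/\!\!/}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\tQ}{\widetilde{\cQ}}
\newcommand{\qlog}{\cQ^{\log}_{g,\alpha}(X|D,\beta)}
\newcommand{\tqlog}{\tQ^{\log}_{g,\alpha}(X|D,\beta)}
\newcommand{\mlog}{\frM^{\log}_{g,\alpha}(\cA^r)}
\newcommand{\mabs}{\frM_{g,n}(\cA^r)}

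\begin{document}

\title{Logarithmic Quasimaps Relative to Arbitrary Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define logarithmic quasimap invariants of a smooth projective GIT quotient relative to any simple normal crossings divisor, in every genus. The divisor need not come from an ambient quotient, and its closure in the quotient stack need not be Cartier. We obtain two proper Deligne--Mumford stacks. The first has a perfect obstruction theory and surjects onto the second, which is finite over the space of ordinary quasimaps. Under Shafi's hypotheses both are equal to his moduli space. We prove that in general no moduli space has both properties.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Results}

Let $X=W\GIT G$ be a smooth projective quotient of an affine variety by a reductive group acting freely on the semistable locus, and let $D=D_1+\dots+D_r$ be a simple normal crossings divisor on $X$. Write $\cA^r=[\AAA^r/\GG_m^r]$. Shafi \cite{Sha} constructed a proper Deligne--Mumford stack of logarithmic quasimaps to $(X,D)$ which is finite over the quasimap space $\cQ_{g,n}(X,\beta)$ and has a perfect obstruction theory. He assumes that $W$ is l.c.i.\ and that $D$ is pulled back from a vector space quotient containing $X$. For the obstruction theory he also assumes that the resulting morphism $[W/G]\to\cA^r$ is flat. We determine what remains true when these assumptions are dropped.

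Extend each $\cO_X(D_i)$, with its section, to a coherent sheaf $\cF_i$ on $[W/G]$. The default choice is the dual of the ideal of the closure of $D_i$. Let $Z\subset W$ be the locus where some $\cF_i$ is not invertible or $W$ is not l.c.i., and call a basepoint \emph{bad} if it maps to $Z$. Shafi's definition makes sense for quasimaps without bad basepoints, but these do not usually form a proper stack. A \emph{logarithmic quasimap space} is a proper Deligne--Mumford stack containing this one, whose remaining points lie over quasimaps with bad basepoints and still carry compatible logarithmic maps to $\cA^r$. See Definition \ref{def:space}.

Fix $g$, $n$, a degree $\beta$, and contact orders $\alpha_{i,j}\geq 0$ with $\sum_j\alpha_{i,j}=D_i\cdot\beta$.

\begin{theorem}\label{thm:A}
For every $(X,D)$ there is a logarithmic quasimap space $\tqlog$ with a perfect obstruction theory over the stack $\mlog$ of logarithmic maps to $\cA^r$. Its virtual class has the expected dimension
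\begin{equation}\label{eq:vdim}
(\dim X-3)(1-g)+n-(K_X+D)\cdot\beta .
\end{equation}
\end{theorem}

The logarithmic curves in this space are the domains of stable quasimaps, so they have no rational tails. Each bad basepoint carries some extra data, and other basepoints carry none. Forgetting all but a discrete part of these data gives a second space.

\begin{theorem}\label{thm:B}
For every $(X,D)$ there is a logarithmic quasimap space $\qlog$ which is finite over $\cQ_{g,n}(X,\beta)$, and a proper surjection $\tqlog\to\qlog$. Pushing forward gives it a virtual class of dimension \eqref{eq:vdim}.

The surjection is an isomorphism if $Z=\emptyset$. For the default extension this is the case, for every $D$, when $W$ is l.c.i.\ with singular locus of codimension at least four. Under the hypotheses of \cite{Sha}, and with the extension used there, the space and its virtual class are those of \cite{Sha}.
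\end{theorem}

One would prefer a single space which is finite over $\cQ_{g,n}(X,\beta)$ and has a perfect obstruction theory. This is impossible, even when $W$ is a complete intersection, $X$ is homogeneous, $D$ is smooth and $g=0$.

\begin{theorem}\label{thm:C}
Let $X=OG(2,6)\subset\PP^3\times\PP^3$, presented as the quotient of the variety of isotropic $6\times 2$ matrices by $GL_2$. Let $D$ be the preimage of a plane in the first factor, and take $g=0$, $n=3$, $\beta=(1,1)$ and $\alpha=(1,0,0)$. No logarithmic quasimap space with finite fibres over $\cQ_{0,3}(X,\beta)$ has a perfect obstruction theory over $\frM^{\log}_{0,\alpha}(\cA^1)$ of the expected virtual dimension.
\end{theorem}

When $Z\neq\emptyset$ the construction uses a modification of $W$ over $Z$, which we call a model. There is a canonical model once a functorial algorithm for principalising ideals is fixed. We regard the model, like the GIT presentation, as part of the input. We do not claim that different models give the same invariants.

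\subsection{Why arbitrary divisors?}

The quasimap theory of \cite{CKM} applies to every complete intersection, but many natural divisors on such a variety are not restrictions of ambient ones. A line on a cubic surface and a component of a singular fibre of a conic bundle are two examples. Choosing another presentation of $X$ does not always help: there are pairs for which no presentation satisfies the hypotheses of \cite{Sha} (Proposition \ref{prop:elliptic}). Flatness is a separate restriction, and it fails already for $\PP^1$ relative to three points (Example \ref{ex:flat}).

\subsection{Outline}

In Section \ref{sec:absolute} we construct a quasi-smooth derived scheme $\bY\to W$, proper and an isomorphism outside $Z$, on which the $\cF_i$ become line bundles. The main step is to show that blowing up a sufficiently thick subscheme supported on $Z$ turns an embedding of $W$ in a vector space into a regular embedding with globally generated normal bundle.

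In Section \ref{sec:moduli} we decorate each bad basepoint with a tree of rational curves in a fibre of $\bY\to W$. Contracting the trees produces a map from the original curve to $\cA^r$, which we then lift logarithmically. Section \ref{sec:examples} contains examples, including the local calculation behind Theorem \ref{thm:C}.

In Section \ref{sec:invariants} we prove Theorem \ref{thm:A}. The trees may lie entirely in the singular locus of $\bY$, so the usual proof of perfectness does not apply. Global generation is what removes the higher obstructions. Section \ref{sec:comparison} compares the construction with \cite{Sha} and proves Theorems \ref{thm:B} and \ref{thm:C}.

\subsection{History}

Quasimaps to GIT quotients are due to Ciocan-Fontanine, Kim and Maulik \cite{CKM}, following work that includes \cite{MOP}. Stable logarithmic maps are due to Abramovich, Chen, Gross and Siebert \cite{Che,AC,GS}, and the method of working over a stack of logarithmic maps to an Artin fan to Abramovich and Wise \cite{AW}. Battistella and Nabijou \cite{BN} defined genus zero quasimaps relative to a smooth very ample divisor in a toric variety. The closest earlier work is \cite{Sha}, from which we take the definition by a fibre product. Cobos Rabano, Manolache and Shafi \cite{CMS} extended that theory to toric double point degenerations. For pairs they retain the assumption that $D$ is pulled back.

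Several other ideas are borrowed. Rational bubbles in the fibres over a curve are familiar from gauged maps (see \cite{GSW}), and Oh \cite{Oh} combines stable maps with quasimaps for GIT fibre bundles. Our contraction of line bundles along rational trees is the one used to map stable maps to quasimaps in \cite{MOP,CK}. Making a sheaf locally free by blowing up a Fitting ideal is classical \cite{Lip,RG}. The argument that obstructions supported at basepoints do not spoil perfectness comes from \cite{CKM}. That paper also observes that the natural obstruction theory is not perfect when $W$ is not l.c.i. In Theorem \ref{thm:C}, by contrast, $W$ is l.c.i., and every obstruction theory of the expected dimension is excluded. Isotropic Quot schemes, which appear in its proof, are studied for maximal isotropic subsheaves in \cite{KT,CCH}.

\section{Absolute quasimaps with arbitrary divisors}\label{sec:absolute}

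We work over $\CC$. Varieties are integral and Chow groups have rational coefficients. Let a reductive group $G$ act on an affine variety $W$ with $\cO(W)^G=\CC$, and let $\theta$ be a character. We assume that $W^s=W^{ss}$ is non-empty and smooth, and that $G$ acts freely on it. Then $X=W\GIT G$ is a smooth projective variety, open in $\frX=[W/G]$. We make no assumption on the singularities of $W$.

A quasimap is an $n$-marked prestable curve $C$ with a morphism $u:C\to\frX$ whose set of \emph{basepoints} $u^{-1}(\frX\setminus X)$ is finite and avoids the nodes and markings. It is stable if $\omega_C(\sum p_j)\otimes u^*L_\theta^{\epsilon}$ is ample for all rational $\epsilon>0$. Stable quasimaps with fixed genus, number of markings and class in $\Hom(\Pic\frX,\ZZ)$ form a proper Deligne--Mumford stack, open in the stack of all maps to $\frX$ \cite[Theorem 4.1.2]{CKM}. This statement does not require $W$ to be l.c.i.

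\subsection{Extending the divisor}

Let $D_1,\dots,D_r\subset X$ be smooth divisors meeting transversally. Their intersections need not be connected.

\begin{definition}
An \emph{extension} of $D$ consists of coherent $G$-sheaves $\cF_i$ on $W$ with invariant sections $s_i$, whose restrictions to $X$ are the line bundles $\cO_X(D_i)$ with their canonical sections. Let $Z\subset W\setminus W^s$ be the closed invariant set where some $\cF_i$ is not invertible or $W$ is not l.c.i. Put $U=W\setminus Z$ and $\frU=[U/G]$.
\end{definition}

The \emph{default extension} is $\cF_i=\mathcal{H}om(I_i,\cO_W)$, where $I_i$ is the ideal of the closure of the preimage of $D_i$ in $W^s$, and $s_i$ is the inclusion. We fix an arbitrary extension. It defines a morphism $\frU\to\cA^r$. For a family of quasimaps we put $C^\circ=u^{-1}(\frU)$, and we call the points of $C\setminus C^\circ$ \emph{bad}.

Let $\Lambda\subset\Pic\frU$ be the subgroup generated by the image of $\Pic\frX$, the $\cF_i$, and the determinant of the tangent complex $\TT_\frU$. A \emph{degree} is a homomorphism $\beta:\Lambda\to\ZZ$. We write
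\[
D_i\cdot\beta=\beta(\cF_i),\qquad -K_X\cdot\beta=\beta(\det\TT_\frU).
\]
Every curve class on $X$ gives a degree, and for $Z=\emptyset$ this is the usual notion of quasimap degree. Let $\cQ=\cQ_{g,n}(X,\beta)$ be the space of stable quasimaps whose class is the composite $\Pic\frX\to\Lambda\to\ZZ$. Let $\cQ^\circ\subset\cQ$ be the open substack without bad points. Let $\cQ^\circ_\beta\subset\cQ^\circ$ be the open and closed substack where the degree is $\beta$ on all of $\Lambda$.

\subsection{Models}

\begin{definition}\label{def:model}
A \emph{model} consists of a derived $G$-scheme $\bY$, an equivariant proper morphism $p:\bY\to W$ which is an isomorphism over $U$, and equivariant maps $\mathbf{L}p^*\cF_i\to\cL_i$ to equivariant line bundles on $\bY$. Writing $Y$ for the classical truncation, we require the following.
\begin{enumerate}
\item Some ample equivariant line bundle $\cH$ on $Y$ is equivariantly trivial over $U$.
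\item The maps $p^*\cF_i\to\cL_i|_Y$ are surjective.
\item The tangent complex $\TT_\bY$ is the fibre of a map $T^0\to T^1$ of equivariant vector bundles, and $T^1|_Y$ is globally generated.
\end{enumerate}
\end{definition}

Since $W$ is affine, (2) implies that $\cL_i|_Y$ is globally generated. It also implies that $\cL_i=\cF_i$ over $U$. The images of the $s_i$ define a morphism $\frY:=[\bY/G]\to\cA^r$ which extends $\frU\to\cA^r$. If $Z=\emptyset$, then $W$ is the only model.

To construct a model, embed $W$ equivariantly in a representation $V$, with ideal $I$ and codimension $k$. The invariant ideal
\[
J_W=\Fitt_k(I/I^2)\cdot\prod_{i=1}^r\Fitt_1(\cF_i)\subset\cO(W)
\]
has zero set $Z$. Let $W_1=\Bl_{J_W}W$, and let $\cO(1)=J_W\cO_{W_1}$, which is ample and globally generated. Each factor of $J_W$ becomes invertible on $W_1$. Over a local domain, a finite module of rank $k$ whose $k$th Fitting ideal is invertible is free modulo torsion \cite[Lemma 1]{Lip}. So the pullbacks of $I/I^2$ and $\cF_i$ to $W_1$, taken modulo torsion, are a vector bundle $\cM$ of rank $k$ and line bundles $\cL_i$.

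Let $Z_N\subset W$ be the subscheme defined by $J_W^N$. The strict transform of $W$ in $\Bl_{Z_N}V$ is $W_1$, for every $N\geq1$.

\begin{proposition}\label{prop:regular}
For $N\gg0$ the embedding $W_1\subset\Bl_{Z_N}V$ is regular, and its normal bundle is globally generated.
\end{proposition}

\begin{proof}
Let $J\subset\cO(V)$ be the preimage of $J_W$, so that $Z_N\subset V$ has ideal $I+J^N$. Let $t\in J$ run through lifts of finitely many non-zero generators of $J_W$. For each $t$ put
\[
A=\cO(V)[J/t],\qquad \mathfrak a=IA,\qquad R=A[\mathfrak a/t^N],\qquad B=\cO(W)[J_W/t].
\]
Then $\Spec R$ is the chart of $\Bl_{Z_N}V$ belonging to $t^N$. It meets $W_1$ in $\Spec B$, and these open sets cover $W_1$.

The ring $B$ is the image of $A$ in $\cO(W)[1/t]$. The module $\cM_B$ of sections of $\cM$ on this chart is the $B$-submodule of $(I/I^2)[1/t]$ generated by $I$. Thus $B$ and $\cM_B$ are the quotients of $A/\mathfrak a$ and $\mathfrak a/\mathfrak a^2$ by their $t$-power torsion. These two modules do not depend on $N$. Take $N$ so large that $t^N$ kills the $t$-power torsion in both, for each of the finitely many $t$.

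Let $\mathfrak b\subset R$ be the ideal generated by $\mathfrak a/t^N$. It maps to zero in $B$, and $R=A+\mathfrak b$. If $f\in A$ maps to zero in $B$, then $t^Nf\in\mathfrak a$, so $f\in\mathfrak b$. Hence $R/\mathfrak b=B$.

The map $\mathfrak a\to\mathfrak b/\mathfrak b^2$ given by $f\mapsto f/t^N$ is therefore surjective. If $f\in\mathfrak a$ maps to zero in $\cM_B$, then $t^Nf\in\mathfrak a^2$, so
\[
f/t^N=t^Nf/t^{2N}\in\mathfrak b^2 .
\]
We obtain a surjection of graded rings
\[
\Sym_B\cM_B\longrightarrow\bigoplus_{j\geq0}\mathfrak b^j/\mathfrak b^{j+1}.
\]
It is an isomorphism after inverting $t$, because $W$ is l.c.i.\ where $t\neq0$. Its source is torsion-free, because $\cM_B$ is locally free. So it is an isomorphism. Thus $\mathfrak b$ is quasi-regular, and hence regular since $R$ is Noetherian.

The calculation identifies the conormal bundle with the subsheaf of the generic fibre of $I/I^2$ generated on each chart by the elements $f/t^N$ with $f\in I$. This subsheaf is $\cM(-N)$. The normal bundle is therefore $\cM^\vee(N)$, which is globally generated for $N\gg0$.
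\end{proof}

Call $N$ \emph{admissible} if the conclusion of the proposition holds. We use principalisation in the following form (\cite{Wlo}; see also \cite[Chapter 3]{Kol}). To a non-zero ideal on a smooth variety it assigns a sequence of blow-ups in smooth centres. Each centre lies in the zero set of the current ideal, which is then pulled back and divided once by the exceptional divisor. The last ideal is the unit ideal. The procedure commutes with smooth morphisms, so it is equivariant, and it commutes with closed embeddings of the smooth ambient variety.

Apply this to the ideal of $Z_N$ in $V$. The result is a smooth $G$-variety $V'$ with a morphism $V'\to\Bl_{Z_N}V$ which is an isomorphism over $V\setminus Z$.

\begin{proposition}\label{prop:model}
For admissible $N$, the derived fibre product
\[
\bY=V'\times^{h}_{\Bl_{Z_N}V}W_1,
\]
with the line bundles pulled back from $W_1$, is a model. Neither the set of admissible $N$ nor this model depends on the embedding $W\subset V$.
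\end{proposition}

\begin{proof}
The composite $\bY\to W_1\to W$ is proper, and is an isomorphism over $U$. A suitable combination of the exceptional divisors is ample on $V'$, which gives (1). Condition (2) holds on $W_1$ and is preserved by pullback. The embedding $\bY\to V'$ is a derived base change of $W_1\subset\Bl_{Z_N}V$. So $\TT_\bY$ is the fibre of a map from $T_{V'}|_\bY$ to the pullback of the normal bundle of $W_1$, which gives (3).

Suppose that $W$ is also embedded in $V_0$. By reductivity, $W\to V_0$ extends to an equivariant morphism $V\to V_0$. Hence an equivariant automorphism of $V\times V_0$ carries the diagonal embedding of $W$ to $W\subset V\times0$. By symmetry it suffices to compare this last embedding with $W\subset V$.

Let $z$ denote the coordinates on $V_0$. The module $I/I^2$ gains a free summand, so $J_W$ is unchanged. The chart ring $R$ becomes the polynomial ring $R[z/t^N]$. So regularity is unaffected, and the normal bundle gains the summand $V_0\otimes\cO(N)$. Thus the same $N$ are admissible.

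The principalisation $(V\times V_0)'$ has the same centres as $V'$, and these lie in the successive strict transforms of $V$. Dividing the equations $z$ once by each exceptional divisor therefore gives transverse equations for $V'\subset(V\times V_0)'$. Over our chart these equations are $z/t^N$, up to a unit. So, over a neighbourhood of $W_1$, the variety $V'$ is the derived preimage of $\Bl_{Z_N}V\subset\Bl_{Z_N}(V\times V_0)$. The two fibre products therefore agree.
\end{proof}

The \emph{canonical model} is the one given by the least admissible $N$. Everything below works for any model, and we fix one.

\section{Moduli spaces of logarithmic quasimaps}\label{sec:moduli}

\subsection{Logarithmic maps to $\cA^r$}

Let $\mabs$ be the stack of prestable curves with a map to $\cA^r$, that is, with $r$ line bundles and a section of each. Let $\mlog$ be the stack of minimal logarithmic maps to $\cA^r$ with contact orders $\alpha$. We use the following facts, which do not involve $X$.

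\begin{theorem}[{\cite{AW}; \cite[Section 2]{Sha}, based on \cite{AC,GS}}]\label{thm:mlog}
The stack $\mlog$ is algebraic, locally of finite type and logarithmically smooth. The forgetful morphism $\mlog\to\mabs$ is representable and finite.
\end{theorem}

By logarithmic smoothness, the locus with trivial logarithmic structure is dense. This locus is the stack of smooth marked curves, so $\mlog$ has pure dimension $3g-3+n$.

Composition with $\frU\to\cA^r$ gives a morphism $\cQ^\circ\to\mabs$.

\begin{definition}\label{def:space}
A \emph{logarithmic quasimap space} is a Deligne--Mumford stack $M$ with
\begin{enumerate}
\item a proper morphism $\rho:M\to\cQ$;
\item a morphism $M\to\mlog$ with the same underlying marked curve $C$;
\item an isomorphism, over $C^\circ$, between the underlying map $C\to\cA^r$ and the composite $C^\circ\to\frU\to\cA^r$.
\end{enumerate}
We require that these data identify $\rho^{-1}(\cQ^\circ)$ with $\cQ^\circ_\beta\times_{\mabs}\mlog$.
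\end{definition}

If $Z=\emptyset$ there is exactly one such space, the fibre product of \cite{Sha}. In general we will modify $\cQ$ outside $\cQ^\circ$ so that the morphism to $\mabs$ extends.

\subsection{Decorated quasimaps}

A \emph{contraction} is a morphism $c:\tC\to C$ of families of prestable curves of genus $g$, with $C$ marked, such that $\cO_C\to\bR c_*\cO_{\tC}$ is an isomorphism and $c$ is an isomorphism over a neighbourhood of the nodes and markings. On geometric fibres it collapses trees of rational curves to smooth unmarked points. The markings lift uniquely to $\tC$. Since both families are flat, $\bR c_*$ of a perfect complex commutes with base change.

\begin{definition}\label{def:decorated}
A \emph{decorated quasimap} consists of an object $(C,u)$ of $\cQ$, a contraction $c:\tC\to C$, and a lift $\tu:\tC\to[Y/G]$ of $u\circ c$, such that
\begin{enumerate}
\item the morphism $\tC\to C\times_\frX[Y/G]$ is a stable map;
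\item $\deg\tu^*L=\beta(L|_\frU)$ for every $L\in\Pic[Y/G]$ with $L|_\frU\in\Lambda$.
\end{enumerate}
Let $\tQ$ be the stack of decorated quasimaps.
\end{definition}

\begin{proposition}\label{prop:proper}
The stack $\tQ$ is a proper Deligne--Mumford stack. The preimage of $\cQ^\circ$ in $\tQ$ maps isomorphically to $\cQ^\circ_\beta$.
\end{proposition}

\begin{proof}
Let $\cC\to\cQ$ be the universal curve and put $P=\cC\times_\frX[Y/G]$. The morphism $P\to\cC$ is projective, and is an isomorphism over $\cC^\circ$. Polarise $P$ over $\cQ$ by the product of $\cH$ and a sufficiently ample bundle from $\cC$. By (2), a decorated quasimap has degree zero on $\cH$, so its degree in $P$ is bounded. Unmarked genus $g$ stable maps of bounded degree to the fibres of $P\to\cQ$ form a Deligne--Mumford stack, proper over $\cQ$ \cite{AV}. We show that $\tQ$ is open and closed in it. Condition (2) selects a union of connected components, so it remains to consider when the induced map $c:\tC\to C$ is a contraction.

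The condition $\cO_C\simeq\bR c_*\cO_{\tC}$ is open, by base change and properness. To see that it is closed, take a family over a discrete valuation ring with uniformiser $\varpi$, and suppose that it holds on the generic fibre. Then $c_*\cO_{\tC}$ is a finite $\cO_C$-subalgebra of $\cO_C[1/\varpi]$. The special fibre of $C$ is reduced, so $\cO_C$ is integrally closed in $\cO_C[1/\varpi]$. Hence $c_*\cO_{\tC}=\cO_C$. It follows that $c$ has connected fibres and is an isomorphism over the generic points of the special fibre.

On the geometric special fibre, the Stein factorisation of $c_0:\tC_0\to C_0$ is thus a reduced curve mapping bijectively and birationally to $C_0$. Nodal curves are seminormal, so $c_{0*}\cO_{\tC_0}=\cO_{C_0}$. The two curves have the same genus, so the finite length sheaf $R^1c_{0*}\cO_{\tC_0}$ vanishes. This proves closedness.

Suppose now that $\cO_C\simeq\bR c_*\cO_{\tC}$. A positive-dimensional fibre of $c$ is then a tree of rational curves meeting the rest of the curve in at most two points. Over $C^\circ$ such a tree would be contracted in $P$, contradicting stability. So $c$ is finite over $C^\circ$, and hence an isomorphism there. Since $C^\circ$ contains the nodes and markings, $c$ is a contraction.

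Finally, if $C^\circ=C$, then $c$ is an isomorphism and $\tu=u$. Each generator of $\Lambda$ extends to $[Y/G]$, so (2) says that $u$ lies in $\cQ_\beta^\circ$.
\end{proof}

\begin{lemma}\label{lem:convex}
Let $E$ be an equivariant vector bundle on $Y$ which is globally generated. Then $R^1c_*\tu^*E=0$ for every family of decorated quasimaps.
\end{lemma}

\begin{proof}
\'Etale locally on $C$ the map $u$ lifts to $W$, and then $\tu$ lifts to $Y$ on the preimage. There $\tu^*E$ is a quotient of a trivial bundle. The functor $R^1c_*$ is right exact, since the fibres of $c$ have dimension at most one, and it kills $\cO_{\tC}$.
\end{proof}

\subsection{The induced morphism}

A decorated quasimap has line bundles $L_i=\tu^*\cL_i$ on $\tC$. We transfer them to $C$ by a universal construction.

Let $\frC$ be the stack of contractions. It is algebraic, being open in a stack of morphisms between families of curves. Let $\frN$ be the stack of contractions together with line bundles $L_1,\dots,L_r$ on $\tC$ such that $R^1c_*L_i=0$. Let $\frP$ be the stack of $n$-marked prestable curves of genus $g$ with $r$ line bundles.

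\begin{lemma}\label{lem:contract}
The stacks $\frN$ and $\frP$ are smooth of the same pure dimension. On the universal curve $C$ over $\frN$ there are line bundles $\bar L_i$, of the same total degree as $L_i$, and maps
\[
\iota_i:\bR c_*L_i\longrightarrow\bar L_i
\]
which are isomorphisms wherever $c$ is. The cone $\cK_i$ of $\iota_i$ has cohomology sheaves in degrees $\leq0$, and its support is finite over $\frN$.
\end{lemma}

\begin{proof}
The morphism $\frC\to\frM_{g,n}$ which remembers $\tC$ is \'etale. To recall the standard argument, let $\tC_A$ be a deformation of $\tC$ over an Artinian ring $A$. Since $R^1c_*\cO_{\tC}=0$, the sheaf $c_*\cO_{\tC_A}$ is a flat deformation of $\cO_C$, and it defines the unique extension of $c$ to a contraction. So $\frN$ is \'etale over the smooth equidimensional stack $\frP$ by way of $(\tC,L_i)$. This proves the first statement. It also shows that $\tC$ is smooth, and $c$ is an isomorphism, over a dense open substack of $\frN$.

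The locus in $C$ over which $c$ is not an isomorphism is finite over $\frN$, with nowhere dense image. It therefore has codimension at least two. It avoids the nodes, so the total space of $C$ is smooth along it. Let $j$ be the inclusion of its complement. Then $\bar L_i=j_*j^*c_*L_i$ is a line bundle, and we take $\iota_i$ to be the natural map $\bR c_*L_i=c_*L_i\to\bar L_i$. As $\iota_i$ is a map of sheaves, its cone lies in degrees $\leq0$. The degrees of $L_i$ and $\bar L_i$ are locally constant and agree on a dense open substack, so they agree everywhere.
\end{proof}

By Lemma \ref{lem:convex}, a family of decorated quasimaps defines a morphism to $\frN$. Pulling back $\bar L_i$ and $\iota_i$, we obtain maps
\begin{equation}\label{eq:a}
a_i:u^*\cF_i\longrightarrow c_*L_i\longrightarrow\bar L_i ,
\end{equation}
which are isomorphisms over $C^\circ$. Moreover $\deg\bar L_i=D_i\cdot\beta$. The pairs $(\bar L_i,a_i(u^*s_i))$ define the \emph{induced morphism}
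\[
\Phi:\tQ\longrightarrow\mabs .
\]
It extends the morphism already defined on $\cQ_\beta^\circ$.

\begin{proposition}\label{prop:finite}
The morphisms $\tQ\to\cQ$ and $\Phi$, and the maps \eqref{eq:a}, descend along a proper surjection $\tQ\to\overline\cQ$. Here $\overline\cQ$ is finite over $\cQ$, and the surjection is an isomorphism over $\cQ^\circ$.
\end{proposition}

\begin{proof}
Let $\frR\to\cQ$ parametrise line bundles $\bar L_i$ on $C$ of degree $D_i\cdot\beta$, together with maps $a_i:u^*\cF_i\to\bar L_i$ which are isomorphisms at the generic points of every fibre. It is algebraic and locally of finite type, being open in a scheme of homomorphisms over a Picard stack. The pairs $(\bar L_i,a_i)$ have no automorphisms, so $\frR\to\cQ$ is representable.

It is also separated. Indeed, take two pairs $(\bar L_i,a_i)$ and $(\bar L_i',a_i')$ over a discrete valuation ring, with an isomorphism on the generic fibre. The isomorphism extends over the generic points of the special fibre as $a_i'a_i^{-1}$. It extends over the finitely many remaining points, together with its inverse, because $C$ is a Cohen--Macaulay surface.

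Let $\overline\cQ$ be the scheme-theoretic image of the morphism $\tQ\to\frR$ given by \eqref{eq:a}. Then $\tQ\to\overline\cQ$ is a proper surjection and $\overline\cQ$ is proper over $\cQ$. At every geometric point of $\overline\cQ$, the map $a_i$ is an isomorphism over $C^\circ$. The pair $(\bar L_i,a_i)$ is determined by the zero divisor of the map of line bundles $u^*\cF_i/\text{torsion}\to\bar L_i$. For fixed $u$, this is an effective divisor of fixed degree supported on the bad points. There are finitely many of these, so $\overline\cQ\to\cQ$ is finite.

Over $\cQ^\circ_\beta$, the morphism $\tQ\to\frR$ is a section of a separated morphism, hence a closed embedding. This gives the last assertion.
\end{proof}

\begin{definition}\label{def:main}
Define
\[
\tqlog=\tQ\times_{\mabs}\mlog,\qquad
\qlog=\overline\cQ\times_{\mabs}\mlog .
\]
\end{definition}

\begin{proposition}\label{prop:spaces}
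Both stacks are logarithmic quasimap spaces. The first maps properly onto the second, and the second is finite over $\cQ$.
\end{proposition}

\begin{proof}
Combine Theorem \ref{thm:mlog} with Propositions \ref{prop:proper} and \ref{prop:finite}. The isomorphism in Definition \ref{def:space}(3) is given by the $a_i$.
\end{proof}

\section{Examples}\label{sec:examples}

We first give pairs which fall outside the earlier theory, and then make the calculation needed for Theorem \ref{thm:C}.

\begin{example}\label{ex:flat}
Let $X=\PP^m$ and let $D$ be a union of $r\geq m+2$ general hyperplanes. Here $Z=\emptyset$. The closed point of $\cA^r$ has codimension $r$, while its preimage in $[\AAA^{m+1}/\GG_m]$ is the origin, of codimension $m+1$. So $\frX\to\cA^r$ is not flat. Theorem \ref{thm:A} shows that Shafi's moduli space nevertheless has a perfect obstruction theory.
\end{example}

\begin{example}
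Let $X\subset\PP^1\times\PP^2$ be a smooth surface of bidegree $(m,2)$ with $m\geq1$, and let $W\subset\AAA^2\times\AAA^3$ be the corresponding hypersurface. Let $D$ be one of the two lines in a singular fibre of $X\to\PP^1$. An ambient class of degree zero on the fibres has square zero, whereas $D^2=-1$. So $D$ is not pulled back. For the default extension, $Z$ lies in the closure of the preimage of $D$, which is the product of a line and a plane. Thus $Z$ contains neither component of the unstable locus $(\AAA^2\times0)\cup(0\times\AAA^3)$, and only special basepoints are decorated. At the other extreme, for a line on a cubic surface $Z$ is the vertex of the cone and every basepoint is bad.
\end{example}

The hypotheses of \cite{Sha} imply that $Z=\emptyset$. The next result shows that this cannot always be arranged by changing the presentation, even for a plane cubic.

\begin{proposition}\label{prop:elliptic}
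Let $(X,x_1,\dots,x_{11})$ be a very general point of $M_{1,11}$, and put $D_i=x_i$. Then $Z\neq\emptyset$ for every presentation $X=W\GIT G$ and every extension of $D$.
\end{proposition}

\begin{proof}
Suppose that $Z=\emptyset$. Since $\cO(W)^G=\CC$, there is a unique closed orbit. By Luna's slice theorem \cite{Lun}, we may replace $G$ by the stabiliser of a point of this orbit and $W$ by a slice, without changing $\frX$. So we may assume that $W$ lies in a representation $V$, and that every non-empty closed invariant subset of $W$ contains $0$. A generator of the fibre of $\cF_i$ at $0$ lifts to a semi-invariant section, which then vanishes nowhere. Thus $\cF_i$ is given by a character $\chi_i$, and $s_i$ lifts to a semi-invariant polynomial on $V$.

An equivariant splitting of $I\to I/\mathfrak m_0I$ gives an equivariant polynomial map $f:V\to V_0$ with $f(0)=0$. Since $W$ is l.c.i., $\dim V_0$ is the codimension of $W$. The components of $f$ generate $I$ at $0$, hence at every point of $W$. So $W$ is open and closed in $f^{-1}(0)$, and $f$ is a submersion along $W^s$.

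Let $T$ be the vector space of tuples $(f,s_1,\dots,s_{11})$ of bounded degree, with the same equivariance and with $f(0)=0$. Let $\tau\in T$ be our tuple, and let $\mathcal Z\subset V\times T$ be the universal zero scheme of $f$. The origin gives a section of $\Spec\cO(\mathcal Z)^G\to T$. At $\tau$ it passes through $\Spec\cO(W)^G$, which is a reduced isolated point of the fibre. Hence the section is an open and closed embedding over a Zariski neighbourhood of $\tau$.

Let $\mathcal W\subset\mathcal Z$ be the preimage of the section. Then $\mathcal W\GIT G$ is projective over this neighbourhood, with fibre $X$ at $\tau$. After shrinking the neighbourhood, all semistable points are stable with trivial stabiliser, and $f$ is a submersion at each of them. Shrinking further, we have a smooth family of genus one curves on which the $s_i$ cut out disjoint sections.

Our pointed curve therefore lies in the image of a rational map $T\dashrightarrow M_{1,11}$. This map depends only on $G$, $V$, $V_0$, $\theta$, the $\chi_i$ and the degree bound, so there are countably many such maps. None is dominant, since $\overline M_{1,11}$ has Kodaira dimension zero \cite{BiF} and so is not unirational. A very general point lies in none of their images.
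\end{proof}

\begin{example}\label{ex:OG}
Let $q$ be a non-degenerate quadratic form on $\CC^6$, and put
\[
W=\{A\in\Hom(\CC^2,\CC^6):q\circ A=0\},\qquad G=GL_2 .
\]
The locus where $A$ has rank two is smooth and irreducible of dimension $9$, and its complement has dimension $6$. So $W$ is an integral complete intersection of three quadrics, and $X=OG(2,6)$ has dimension $5$.

An isotropic plane lies in exactly one isotropic $3$-space from each of the two families. This identifies $X$ with the incidence divisor in $\PP^3\times\PP^3$. The Pl\"ucker bundle is $\cO(1,1)$ and the anticanonical bundle is $\cO(3,3)$. Take $D$ and the discrete data as in Theorem \ref{thm:C}. Then $D$ is smooth of dimension $4$, and the expected dimension \eqref{eq:vdim} is $10$.

Consider quasimaps from $\PP^1$, with coordinate $z$ and markings $(p_1,p_2,p_3)=(\infty,1,-1)$. They are isotropic subsheaves $S\subset\cO^{6}$ of rank $2$ and degree $-2$ which are subbundles at the markings. Restrict to the open locus where $S\cong\cO(-1)^2$, and fix the value $S_0\in X$ at $p_1$. Write
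\[
\CC^6=S_0\oplus\CC\oplus\CC\oplus S_0^\vee,\qquad q(v,x,y,\phi)=\phi(v)-xy .
\]
Each such quasimap has a unique expression
\[
v\longmapsto(zv+\mu v,\ a(v),\ b(v),\ \nu v),
\]
where $\mu\in\operatorname{End}S_0$, $a,b\in S_0^\vee$ and $\nu\in\Hom(S_0,S_0^\vee)$. Isotropy means that $(\nu v)(v)=0$ and $(\nu v)(\mu v)=a(v)b(v)$ for all $v$. Fix a symplectic form $\omega$ on $S_0$. The first equation says that $\nu=\lambda\omega$ for a scalar $\lambda$. Giving $\mu$ is equivalent to giving its trace and the quadratic form $m(v)=\omega(v,\mu v)$. Our locus is thus a neighbourhood of the origin in $\AAA^1\times\Gamma$, where
\[
\Gamma=\{\lambda m=ab\}\subset\CC\oplus\Sym^2S_0^\vee\oplus S_0^\vee\oplus S_0^\vee .
\]
By homogeneity, $\mathrm{ev}_1$ is Zariski locally trivial. So $\mathrm{ev}_1^{-1}(D)\subset\cQ$ has an open subscheme $\Omega$ which is an open neighbourhood of $D'\times0\times0$ in $D'\times\AAA^1\times\Gamma$, for some non-empty open $D'\subset D$.

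The scheme $\Gamma$ has three components, each of dimension $5$. They are $\{\lambda=a=0\}$, $\{\lambda=b=0\}$, and the closure $\Gamma_0$ of $\{\lambda\neq0\}$. A basepoint requires $\lambda=0$ and an eigenvector of $\mu$ killed by $a$ and $b$. So the locus with basepoints contains no component. A map has bidegree $(2,0)$ or $(0,2)$ exactly when $S$ lies in one of the two isotropic $3$-spaces containing $S_0$, that is, when $\lambda=0$. To summarise:
\begin{itemize}
\item $\Omega$ has dimension $10$, and its locus with basepoints has dimension at most $9$;
\item the maps of bidegree $(1,1)$ in $\Omega$ form the open set $\{\lambda\neq0\}$.
\end{itemize}
\end{example}

\begin{lemma}\label{lem:segre}
The variety $\Gamma_0$ is smooth in codimension one. Its normalisation is the affine cone $\Sigma$ over the Segre embedding of $\PP^2\times\PP^2$.
\end{lemma}

\begin{proof}
View $\Sigma$ as the set of tensors of rank at most one in $(S_0^\vee\oplus\CC)^{\otimes2}$. The linear projection with kernel $\wedge^2S_0^\vee$ is given on $\Sigma$ by
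\[
(\ell_1,x_1)\otimes(\ell_2,x_2)\longmapsto(\lambda,m,a,b)=(x_1x_2,\ \ell_1\ell_2,\ x_2\ell_1,\ x_1\ell_2).
\]
The kernel meets $\Sigma$ only at $0$, so this map is finite, and its image is $\Gamma_0$. The one forgotten coordinate is $w=\ell_1\wedge\ell_2$. It satisfies $\lambda w=a\wedge b$. Moreover, wedging the first factor of $\ell_1\otimes\ell_2$ with $a$ gives zero. Splitting $\ell_1\otimes\ell_2$ into its symmetric and antisymmetric parts, we find that $wa$ is a bilinear expression in $a$ and $m$. Likewise $wb$ is a bilinear expression in $b$ and $m$.

So $w$ is regular on $\Gamma_0$ outside $\{\lambda=a=b=0\}$, which has dimension $3$, and $\Sigma\to\Gamma_0$ is an isomorphism there. Since $\Sigma$ is normal and $\Sigma\setminus0$ is smooth, the lemma follows.
\end{proof}

\section{Logarithmic quasimap invariants}\label{sec:invariants}

We return to an arbitrary pair $(X,D)$. We will construct a perfect obstruction theory for $\Phi$ itself and pull it back to $\mlog$. Two standard facts from derived geometry are needed.

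First, let $\pi:C\to\mathfrak S$ be a family of prestable curves and let $\mathfrak T$ be $\frY$ or $\cA^r$. The derived mapping stack $\mathbf{Map}_{\mathfrak S}(C,\mathfrak T)$ is algebraic. Its truncation is the ordinary stack of maps to the truncation of $\mathfrak T$. The differential of the universal map $e$ identifies its tangent complex over $\mathfrak S$ with $\bR\pi_*e^*\TT_{\mathfrak T}$, naturally in $\mathfrak T$ \cite[Section 5.1]{HLP}.

Second, if a morphism of derived stacks has perfect cotangent complex of amplitude $[-1,0]$, then this complex restricts to a perfect obstruction theory for the truncated morphism \cite[Section 1]{STV}. Neither fact involves flatness over $\cA^r$. In this section pullbacks of complexes are derived.

\subsection{Obstruction theory}

\begin{lemma}\label{lem:open}
The morphism $\tQ\to\Map_\frC(\tC,[Y/G])$ which forgets $u$ is an open embedding.
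\end{lemma}

\begin{proof}
Since $c_*\cO_{\tC}=\cO_C$ after any base change, an affine $C$-scheme has the same sections over $C$ as over $\tC$. Applying this to schemes of isomorphisms shows that pullback of $G$-bundles along $c$ is fully faithful. The stacks of $G$-bundles on $C$ and on $\tC$ are smooth over $\frC$, and pullback identifies their tangent complexes by the projection formula. So pullback is an \'etale monomorphism, that is, an open embedding.

Applying the first sentence to associated bundles with fibre $W$, we see that $\Map_\frC(C,\frX)\to\Map_\frC(\tC,\frX)$ is also an open embedding. Thus the existence of $u$ is an open condition on $(c,\tu)$, and $u$ is unique. The stability and degree conditions are open.
\end{proof}

Let $\widetilde{\mathbf Q}\subset\mathbf{Map}_\frC(\tC,\frY)$ be the open derived substack with truncation $\tQ$. Write $\tilde\pi$ and $\pi$ for the projections from $\tC$ and $C$ to the base.

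Put $\mathbf M=\mathbf{Map}_{\frM_{g,n}}(C,\cA^r)$. It is the derived total space over $\frP$ of $\bR\pi_*$ of the sum of the universal line bundles. Let $\mathbf N$ be the open part of $\mathbf{Map}_\frC(\tC,\cA^r)$ lying over $\frN$. It is the derived total space of $\bigoplus_i\bR\tilde\pi_*L_i$. From now on $\frN$ maps to $\frP$ by way of $(C,\bar L_i)$. There are morphisms
\begin{equation}\label{eq:factor}
\widetilde{\mathbf Q}\xrightarrow{\ \Phi_1\ }\mathbf N\xrightarrow{\ \Phi_2\ }\frN\times^h_\frP\mathbf M\xrightarrow{\ \Phi_3\ }\mathbf M .
\end{equation}
Here $\Phi_1$ is composition with $\frY\to\cA^r$, the morphism $\Phi_2$ is the linear map $\bigoplus_i\bR\pi_*\iota_i$, and $\Phi_3$ is the projection. The composite $\mathbf\Phi$ has truncation $\Phi$.

Put $\TT^{\log}=\TT_{\frY/\cA^r}$. The relative tangent complexes of the three morphisms are perfect. Omitting pullbacks, they are
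\begin{equation}\label{eq:three}
\TT_{\Phi_1}=\bR\tilde\pi_*\tu^*\TT^{\log},\qquad
\TT_{\Phi_2}=\bigoplus_i\bR\pi_*\cK_i[-1],\qquad
\TT_{\Phi_3}=\TT_{\frN/\frP}.
\end{equation}

\subsection{Perfectness of the obstruction theory}

\begin{lemma}\label{lem:H2}
For a decorated quasimap over $\CC$, we have $H^j(\tC,\tu^*\TT^{\log})=0$ for $j\geq2$.
\end{lemma}

\begin{proof}
On $\frY$ there are distinguished triangles
\[
\TT_{\cA^r}[-1]\to\TT^{\log}\to\TT_\frY,\qquad \TT_\bY\to\TT_\frY\to\mathfrak g\otimes\cO[1],
\]
and the pullback of $\TT_{\cA^r}$ is $[\cO^r\to\bigoplus_i\cL_i]$, in degrees $-1$ and $0$. So $F=\tu^*\TT^{\log}$ is an iterated extension of vector bundles placed in degrees $-1$, $0$ and $1$. Those in degree $1$ are $\tu^*T^1$ and the $\tu^*\cL_i$, and $R^1c_*$ kills them by Lemma \ref{lem:convex}. The fibres of $c$ have dimension at most one, so $R^jc_*F=0$ for $j\geq2$.

Away from the basepoints, $c$ is an isomorphism and $u$ maps to $X$. The morphism $X\to\cA^r$ is smooth because $D$ has simple normal crossings. So $F$ is there the vector bundle $u^*T_X(-\log D)$, in degree $0$. Hence $R^1c_*F$ has finite support, and $H^1(C,R^1c_*F)=0$. The Leray spectral sequence now gives the result.
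\end{proof}

\begin{proposition}\label{prop:perfect}
The tangent complex of $\mathbf\Phi$ is perfect of amplitude $[0,1]$. Its rank is $(1-g)\dim X-(K_X+D)\cdot\beta$.
\end{proposition}

\begin{proof}
The amplitude of a perfect complex can be checked on its fibres at $\CC$-points. We first show that the fibres of the complexes \eqref{eq:three} have no cohomology in degrees $\geq2$. For $\Phi_1$ this is Lemma \ref{lem:H2}. For $\Phi_2$, Lemma \ref{lem:contract} says that $\cK_i$ lies in degrees $\leq0$ and has support finite over $\frN$. So $\bR\pi_*\cK_i$ lies in degrees $\leq0$, and derived pullback preserves this. For $\Phi_3$, the tangent complexes of the smooth stacks $\frN$ and $\frP$ lie in degrees $-1$ and $0$, so the fibre of the map between them lies in degrees $\leq1$. This proves the upper bound.

For the lower bound, use the triangle $\TT_{\mathbf M}[-1]\to\TT_{\mathbf\Phi}\to\TT_{\widetilde{\mathbf Q}}$. The fibres of the first term lie in degrees $\geq0$ because $\mabs$ is an ordinary algebraic stack. So do those of the last term, because $\tQ$ is Deligne--Mumford.

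The complex $\TT_{\Phi_2}$ has rank zero because $\deg L_i=\deg\bar L_i$. The complex $\TT_{\Phi_3}$ has rank zero because $\dim\frN=\dim\frP$. Finally, $\tu^*\TT^{\log}$ has rank $\dim X$, and $\det\TT^{\log}$ restricts on $\frU$ to $\det\TT_\frU\otimes\bigotimes_i\cF_i^{-1}$. By Definition \ref{def:decorated}(2), its degree on $\tC$ is $-(K_X+D)\cdot\beta$. Riemann--Roch gives the rank of $\TT_{\Phi_1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:spaces}, $\tqlog$ is a logarithmic quasimap space. It is the truncation of
\[
\widetilde{\mathbf Q}\times^h_{\mathbf M}\mlog .
\]
The cotangent complex of this stack over $\mlog$ is the pullback of $\LL_{\mathbf\Phi}$. By Proposition \ref{prop:perfect}, it gives a perfect obstruction theory. Since $\mlog$ has pure dimension $3g-3+n$, the construction of \cite[Section 7]{BF} produces a class $[\tqlog]^\vir$ of dimension \eqref{eq:vdim}.
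\end{proof}

Let $[\qlog]^\vir$ be the pushforward of this class. The \emph{logarithmic quasimap invariants} of $(X,D)$ are the integrals against it of products of evaluation and $\psi$ classes pulled back from $\cQ$.

\begin{remark}
We used only that $\cQ$ is a proper Deligne--Mumford stack, open in the stack of maps to $\frX$, with a projective universal curve and with basepoints away from the nodes and markings. So both constructions apply to $\epsilon$-stable quasimaps \cite[Section 7.1]{CKM} for every $\epsilon>0$. For large $\epsilon$ there are no basepoints, and both give the space of stable logarithmic maps with the obstruction theory of \cite{AW}.
\end{remark}

\section{Comparison with Shafi's theory}\label{sec:comparison}

We first show that the two spaces reduce to Shafi's where his is defined. We then show that in general they cannot be replaced by a single space.

\begin{proof}[Proof of Theorem \ref{thm:B}]
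The first paragraph of the theorem follows from Proposition \ref{prop:spaces} and Theorem \ref{thm:A}. If $Z=\emptyset$, then $\cQ=\cQ^\circ_\beta$. So $\tQ=\overline\cQ=\cQ$, and the two stacks of Definition \ref{def:main} coincide. An l.c.i.\ variety whose singular locus has codimension at least four is locally factorial \cite[XI, 3.14]{SGA2}. For such a variety the default extension of any $D$ is invertible, and $Z=\emptyset$.

In the setting of \cite{Sha}, $W$ is l.c.i.\ and we take for $(\cF_i,s_i)$ the line bundles and sections pulled back from the ambient quotient stack. Then $Z=\emptyset$, and Definition \ref{def:main} is the fibre product of \cite[Section 2.2]{Sha}. Moreover $\frY=\frX$, and $\tQ$ lies over the open substack of $\frC$ where $c$ is an isomorphism. Over this substack $\Phi_2$ and $\Phi_3$ are isomorphisms. Our obstruction theory is therefore the map
\[
(\bR\pi_*u^*\TT_{\frX/\cA^r})^\vee\longrightarrow\LL_{\qlog/\mlog}
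\]
adjoint to the differential of the universal map $u$. This is the obstruction theory of \cite[Section 4.1]{Sha}.
\end{proof}

In particular, by \cite[Theorem 0.3]{Sha}, the invariants agree with those of Battistella and Nabijou \cite{BN} in genus zero when $X$ is toric and $D$ is smooth and very ample.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Suppose that $\rho:M\to\cQ$ is a logarithmic quasimap space with finite fibres, and that it has a perfect obstruction theory over $\frM^{\log}_{0,\alpha}(\cA^1)$ of virtual dimension $10$. We use the notation of Example \ref{ex:OG}. We will determine the coarse space of an open part of $M$, and show that it has a singularity which is not allowed.

A logarithmic map to $\cA^1$ is a section of the characteristic monoid. So a family of minimal logarithmic maps from the smooth $3$-marked rational curve, with contact orders $(1,0,0)$, amounts to a line bundle with a section $(N,\sigma)$ on the base. Its underlying pair is $(N\otimes\cO(p_1),\sigma\otimes s_{p_1})$. Thus, over the smooth curve, $\frM^{\log}_{0,\alpha}(\cA^1)$ is isomorphic to $\cA^1$, which is smooth of dimension zero. It embeds in $\frM_{0,3}(\cA^1)$ as the substack of pairs of degree one whose section vanishes at $p_1$.

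The section vanishes at $p_1$ for every point of $M$, and $p_1\in C^\circ$. So $\rho(M)\subset\mathrm{ev}_1^{-1}(D)$ as sets. Let $M'\subset M$ be the open substack of points mapping to $\Omega$. By Definition \ref{def:space} and the previous paragraph, $\rho$ identifies the part of $M'$ without basepoints with $\Omega\cap\{\lambda\neq0\}$.

A perfect obstruction theory of virtual dimension $10$ over a smooth base presents $M'$ locally as the zero scheme of $e$ equations in a smooth scheme of dimension $e+10$. On the other hand $\dim M'\leq\dim\Omega=10$, because $\rho$ has finite fibres. So $M'$ is l.c.i.\ of pure dimension $10$. The locus with basepoints has dimension at most $9$, so its complement is dense in $M'$. Being Cohen--Macaulay and generically reduced, $M'$ is reduced.

Let $M''$ be the coarse space of $M'$. Since $\rho$ is proper, $M''$ is finite and birational over $\Omega\cap(D'\times\AAA^1\times\Gamma_0)$. This morphism is an isomorphism over the smooth locus, so $M''$ is smooth in codimension one by Lemma \ref{lem:segre}. It is also Cohen--Macaulay, being \'etale locally a quotient of a Cohen--Macaulay scheme by a finite group. Hence $M''$ is normal. By Lemma \ref{lem:segre} again, $M''$ is an open neighbourhood of $D'\times0\times0$ in $D'\times\AAA^1\times\Sigma$.

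On an l.c.i.\ complex space of pure dimension $d$, the complex $\QQ[d]$ is perverse \cite[Theorem 5.1.20]{Dim}. The same holds on a quotient by a finite group, since the constant sheaf on the quotient is a summand of a finite pushforward. So $\QQ_{M''}[10]$ is perverse, and therefore $\QQ_\Sigma[5]$ is perverse near the vertex. This forces $H^j_{\{0\}}(\Sigma,\QQ)=0$ for $j<5$.

However, $\Sigma$ is contractible and $\Sigma\setminus0$ is the $\CC^*$-bundle of $\cO(-1,-1)$ on $\PP^2\times\PP^2$. The Gysin sequence gives
\[
H^3_{\{0\}}(\Sigma,\QQ)=H^2(\Sigma\setminus0,\QQ)=H^2(\PP^2\times\PP^2,\QQ)/\QQ\,c_1(\cO(1,1))\neq0 .
\]
This contradiction proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} D.~Abramovich and Q.~Chen. Stable logarithmic maps to Deligne--Faltings pairs II. \emph{Asian J. Math.}, 18:465--488, 2014.

\bibitem{AV} D.~Abramovich and A.~Vistoli. Compactifying the space of stable maps. \emph{J. Amer. Math. Soc.}, 15:27--75, 2002.

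\bibitem{AW} D.~Abramovich and J.~Wise. Birational invariance in logarithmic Gromov--Witten theory. \emph{Compos. Math.}, 154:595--620, 2018.

\bibitem{BN} L.~Battistella and N.~Nabijou. Relative quasimaps and mirror formulae. \emph{Int. Math. Res. Not.}, (10):7885--7931, 2021.

\bibitem{BF} K.~Behrend and B.~Fantechi. The intrinsic normal cone. \emph{Invent. Math.}, 128:45--88, 1997.

\bibitem{BiF} G.~Bini and C.~Fontanari. Moduli of curves and spin structures via algebraic geometry. \emph{Trans. Amer. Math. Soc.}, 358:3207--3217, 2006.

\bibitem{Che} Q.~Chen. Stable logarithmic maps to Deligne--Faltings pairs I. \emph{Ann. of Math.}, 180:455--521, 2014.

\bibitem{CCH} D.~Cheong, I.~Choe and G.~H.~Hitching. Isotropic Quot schemes of orthogonal bundles over a curve. arXiv:2006.09528.

\bibitem{CK} I.~Ciocan-Fontanine and B.~Kim. Wall-crossing in genus zero quasimap theory and mirror maps. \emph{Algebr. Geom.}, 1:400--448, 2014.

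\bibitem{CKM} I.~Ciocan-Fontanine, B.~Kim and D.~Maulik. Stable quasimaps to GIT quotients. \emph{J. Geom. Phys.}, 75:17--47, 2014.

\bibitem{CMS} A.~Cobos Rabano, C.~Manolache and Q.~Shafi. The local/logarithmic correspondence and the degeneration formula for quasimaps. arXiv:2404.01381.

\bibitem{Dim} A.~Dimca. \emph{Sheaves in topology}. Springer, 2004.

\bibitem{GSW} E.~Gonz\'alez, P.~Solis and C.~Woodward. Properness for scaled gauged maps. arXiv:1606.01383.

\bibitem{GS} M.~Gross and B.~Siebert. Logarithmic Gromov--Witten invariants. \emph{J. Amer. Math. Soc.}, 26:451--510, 2013.

\bibitem{SGA2} A.~Grothendieck. \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}. North-Holland, 1968.

\bibitem{HLP} D.~Halpern-Leistner and A.~Preygel. Mapping stacks and categorical notions of properness. \emph{Compos. Math.}, 159:530--589, 2023.

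\bibitem{Kol} J.~Koll\'ar. \emph{Lectures on resolution of singularities}. Princeton University Press, 2007.

\bibitem{KT} A.~Kresch and H.~Tamvakis. Quantum cohomology of orthogonal Grassmannians. \emph{Compos. Math.}, 140:482--500, 2004.

\bibitem{Lip} J.~Lipman. On the Jacobian ideal of the module of differentials. \emph{Proc. Amer. Math. Soc.}, 21:422--426, 1969.

\bibitem{Lun} D.~Luna. Slices \'etales. \emph{M\'em. Soc. Math. France}, 33:81--105, 1973.

\bibitem{MOP} A.~Marian, D.~Oprea and R.~Pandharipande. The moduli space of stable quotients. \emph{Geom. Topol.}, 15:1651--1706, 2011.

\bibitem{Oh} J.~Oh. Quasimaps to GIT fiber bundles and applications. arXiv:1607.08326.

\bibitem{RG} M.~Raynaud and L.~Gruson. Crit\`eres de platitude et de projectivit\'e. \emph{Invent. Math.}, 13:1--89, 1971.

\bibitem{STV} T.~Sch\"urg, B.~To\"en and G.~Vezzosi. Derived algebraic geometry, determinants of perfect complexes, and applications to obstruction theories for maps and complexes. \emph{J. Reine Angew. Math.}, 702:1--40, 2015.

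\bibitem{Sha} Q.~Shafi. Logarithmic quasimaps. \emph{Adv. Math.}, 438, 2024. arXiv:2301.01196.

\bibitem{Wlo} J.~W{\l}odarczyk. Simple Hironaka resolution in characteristic zero. \emph{J. Amer. Math. Soc.}, 18:779--822, 2005.

\end{thebibliography}

\end{document}
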